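# Canonical Pairs and Lie Algebra Representations with Prescribed Self-Adjoint Generators

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Two self-adjoint operators on separable Hilbert spaces have unitarily equivalent copies satisfying the Heisenberg relation on a common invariant core if and only if both are unbounded. This is deduced from a trace class perturbation theorem valid for all finite-dimensional Lie algebras.*

Two self-adjoint operators $P,Q$ form a *canonical pair* if they have a common invariant core on which $PQ-QP=-{\rm i}$. Which operators occur in such a pair? The question goes back to Pauli$^{11}$, who argued that a semibounded or discrete Hamiltonian has no conjugate time operator. His argument is valid when the Weyl relations hold, for instance when $P^2+Q^2$ is essentially self-adjoint on the core$^{4}$. Fuglede$^{7}$ showed that a canonical pair need not satisfy them. Schmüdgen$^{12}$ constructed and classified large families of such pairs. In part II of that work one operator is assumed to have a dense set of analytic vectors in the core, which forces its spectrum to be absolutely continuous (see V.3).

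Time operators for Hamiltonians with discrete spectrum were obtained in refs. 9, 8, 2 and 14. There the relation holds on a dense subspace which is required neither to be invariant nor to be a core for the Hamiltonian. For the hydrogen atom, Arai and Hiroshima$^{1}$ obtained a conjugate sesquilinear form. For Lie algebras, Nelson's example$^{10}$, studied further in ref. 13, shows that essential self-adjointness of the generators does not imply integrability, whereas common analytic vectors do$^{5}$. To our knowledge it has not been determined what the relations imply about the spectra of essentially self-adjoint generators.

We show that for unbounded generators they imply nothing. More is true. If the domains of self-adjoint operators $T_1,\dots,T_d$ do not add up to the whole space, then conjugating each $T_j$ by a unitary arbitrarily close to $I$ in trace norm produces a representation of any given $d$-dimensional Lie algebra, or central extension of it, on a common invariant core (Theorem 8). This solves the inverse spectral problem for canonical pairs (Corollary 10). In particular, every unbounded Hamiltonian on a separable Hilbert space has a self-adjoint time operator on a common invariant core.

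Two devices are borrowed from the moment problem. A positive functional can be extended degree by degree if the highest moments are made large$^{3,6}$, and a small mass far away changes essentially only the highest moment. We apply the second device in the spectral representations of all the operators at once.

Section I introduces the algebras and their filtrations. Section II deals with a single self-adjoint operator, and in Section III several operators are fitted together. The representations are constructed in Section IV. Section V gives the application to canonical pairs, with examples showing the limits of the results.

Hilbert spaces are complex, separable and nonzero. Scalar products and forms are linear in the first variable, and $\|\cdot\|_1$ is the trace norm.

## I. The algebras and their free modules

**I.1.** Let $d\ge2$. We denote by $\mathcal A$ the unital $*$-algebra with hermitian generators $x_1,\dots,x_d$ and defining relations
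$$
{\rm i}(x_jx_k-x_kx_j)=\sum_l c^l_{jk}x_l+c_{jk}1, \tag{1}
$$
where the $c^l_{jk}$ are the structure constants of a real Lie algebra and $(c_{jk})$ is a real 2-cocycle on it. Enveloping algebras, polynomial algebras and Weyl algebras are of this form, and the form is preserved when some $x_j$ is replaced by $-x_j$. By the Poincaré–Birkhoff–Witt theorem, the ordered monomials $x^\alpha$, $\alpha\in\mathbb N_0^d$, are a basis of $\mathcal A$ for any ordering of the generators.

**I.2.** Let $F=F_m$ be the free left $\mathcal A$-module with basis $e_1,\dots,e_m$. A *filtration* of $F$ is specified by an index $k$, an integer $L\ge1$ and integers $s_1,\dots,s_m$. Put $w_k=1$ and $w_j=L$ for $j\ne k$.

A *monomial* $f$ is a word in the generators applied to some $e_a$. If $x_j$ occurs $\alpha_j$ times in it, we define its degree and its symbol by
$$
\deg f=\sum_j w_j\alpha_j+s_a,\qquad \sigma(f)=t^\alpha\epsilon_a\in L^2([1,2]^d;\mathbb C^m),
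$$
where $(\epsilon_a)$ is the standard basis of $\mathbb C^m$. For real $r$, let $F^r$ and $F^{<r}$ be the spans of the monomials of degree $\le r$ and $<r$. These spaces are finite-dimensional.

We have $w_l<w_j+w_{j'}$ for all $l$ and all $j\neq j'$. By (1), reordering a monomial therefore changes it only by terms of lower degree. Hence, for any ordering, the ordered monomials of degree $\le r$ are a basis of $F^r$.

A hermitian form $\omega$ on $F$ is *invariant* if $\omega(x_jf,g)=\omega(f,x_jg)$ for all $j,f,g$. Positivity is not required. For two forms we write $\omega\equiv_N\omega'$ if they agree on all pairs of monomials with $\deg f+\deg g\le N$.

**Lemma 1.** *For each integer $N$ there is an invariant form $\gamma\equiv_{N-1}0$ such that $\gamma(f,g)=\langle\sigma(f),\sigma(g)\rangle$ for all monomials with $\deg f+\deg g=N$.*

**Proof.** Define a linear functional $\psi_r$ on $\mathcal A$ by $\psi_r(x^\alpha)=\int_{[1,2]^d}t^\alpha dt$ if $\sum w_j\alpha_j=r$, and $\psi_r(x^\alpha)=0$ otherwise. Put $\phi_r(y)=\frac12\big(\psi_r(y)+\overline{\psi_r(y^*)}\big)$. This functional is hermitian. It agrees with $\psi_r$ in degrees $\le r$, because $(x^\alpha)^*-x^\alpha$ has lower degree than $x^\alpha$. The form
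$$
\gamma(ye_a,ze_b)=\delta_{ab}\,\phi_{N-2s_a}(z^*y),\qquad y,z\in\mathcal A,
$$
has the required properties. ∎

## II. A single self-adjoint operator

**II.1.** In this section $T$ is a self-adjoint operator on $\mathcal H$ which is not bounded above, and $E(\cdot)$ is its spectral measure. Let $\mathcal H^\infty=\bigcap_l\mathcal D(T^l)$, a separable Fréchet space with seminorms $\|T^l\cdot\|$. The space $\mathcal H^b$ of vectors with bounded spectral support is dense in $\mathcal H^\infty$ and in $\mathcal H$.

Let $Y\subseteq\mathcal H^\infty$ be a $T$-invariant subspace of at most countable algebraic dimension. A family $(\theta_i)$ in $\mathcal H^\infty$ is *free over $Y$* if a finite sum $\sum p_i(T)\theta_i$ with polynomials $p_i$ lies in $Y+\mathcal H^b$ only when all $p_i=0$. Freeness is preserved by adding vectors of $Y+\mathcal H^b$ to the $\theta_i$, and by invertible linear substitutions among finitely many of them.

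**Lemma 2.** *The vectors which are free over $Y$ are dense in $\mathcal H^\infty$. There is also such a vector with prescribed scalar products against finitely many given linearly independent vectors.*

**Proof.** Choose $\lambda_n\ge n$ with $\lambda_{n+1}>\lambda_n+1$ and unit vectors $u_n\in E([\lambda_n,\lambda_n+1])\mathcal H$. For $r>0$ put $\theta_r=\sum_n e^{-r\lambda_n}u_n\in\mathcal H^\infty$.

Suppose that $\sum_i p_i(T)\theta_{r_i}\in\mathcal H^b$ with distinct $r_i$ and nonzero $p_i$. Then $\sum_i e^{-r_i\lambda_n}p_i(T)u_n=0$ for large $n$. This is impossible, since the term with the smallest $r_i$ dominates. So the uncountable family $(\theta_r)$ is free over $\{0\}$.

If no $\theta_r$ were free over $Y$, then $(Y+\mathcal H^b)/\mathcal H^b$ would contain uncountably many linearly independent vectors. Hence some $\theta$ is free over $Y$. Both assertions follow by considering $\delta\theta+\eta$ with $\delta\neq0$ and $\eta\in\mathcal H^b$. ∎

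Enlarging $Y$ after each choice, we obtain finite or infinite free sequences whose terms have either of these properties.

**Lemma 3.** *Let $\mathcal E\subseteq\mathcal H$ have finite dimension $p$, and let $W_0:\mathcal E\to\mathcal H$ be an isometry with $\|W_0\varphi-\varphi\|\le\delta\|\varphi\|$. Then $W_0$ extends to a unitary $W$ with $\|W-I\|_1\le2^{p+1}\delta$.*

**Proof.** For unit vectors $a,b$ in a two-dimensional space, the element $S\in SU(2)$ with $Sa=b$ satisfies $\|S-I\|=\|a-b\|$.

Let $a_1,\dots,a_p$ be an orthonormal basis of $\mathcal E$ and $b_r=W_0a_r$. Successively choose such a rotation $S_r$, in a plane orthogonal to $b_1,\dots,b_{r-1}$, which carries $S_{r-1}\cdots S_1a_r$ to $b_r$. Induction gives $\|S_r-I\|\le2^{r-1}\delta$, and $S_r-I$ has rank at most two. Take $W=S_p\cdots S_1$. ∎

**II.2.** Fix a filtration of $F$ and a generator $x=x_j$ with weight $w=w_j$. Let $(f_\mu)$ be the ordered monomials not containing $x$. The monomials $x^lf_\mu$ form a basis of $F$ adapted to the filtration.

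A *$T$-embedding* is an injective linear map $\iota:F\to\mathcal H^\infty$ with $\iota(xf)=T\iota f$. It is determined by the vectors $\iota f_\mu$. We write $\omega_\iota(f,g)=\langle\iota f,\iota g\rangle$.

Fix an integer $N$ and put
$$
\kappa_\mu=(N/2-\deg f_\mu)/w .
$$
A triple $(l,\mu,\nu)$ with $l\in\mathbb N_0$ is *admissible* if $l\le\kappa_\mu+\kappa_\nu$, and *critical* if equality holds. For an invariant form $\omega$, the relation $\omega_\iota\equiv_N\omega$ means that the two forms agree on $(x^lf_\mu,f_\nu)$ for all admissible triples. Let $\Lambda$ be the finite set of indices occurring in admissible triples. It contains every $\mu$ with $\kappa_\mu\ge0$.

**Lemma 4.** *Let $\iota$ be a $T$-embedding and $\omega$ an invariant form with $\omega_\iota\equiv_{N-1}\omega$. For $\mu\in\Lambda$ let $(v^n_\mu)_n$ be a norm-bounded sequence in $\mathcal H^b$ such that:*

(i) *$v_\mu^n$ has spectral support in $\{|t|\ge n\}$, and in $[n,\infty)$ if $\kappa_\mu\notin\mathbb Z$;*

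(ii) *$\langle v^n_\mu,v^n_\nu\rangle\to(\omega-\omega_\iota)(x^lf_\mu,f_\nu)$ for each critical triple.*

*Then for large $n$ there are $T$-embeddings $\iota^n$ with $\omega_{\iota^n}\equiv_N\omega$ and*
$$
\iota^nf\to\iota f\quad(f\in F^{<N/2}),\qquad
\iota^n(x^{\kappa_\mu}f_\mu)-v^n_\mu\to\iota(x^{\kappa_\mu}f_\mu)\quad(\kappa_\mu\in\mathbb N_0). \tag{2}
$$

**Proof.** Let $\mathcal J$ be the finite-dimensional real space of arrays $h$, indexed by admissible triples, with $h(l,\mu,\nu)=\overline{h(l,\nu,\mu)}$. For $y\in(\mathcal H^\infty)^\Lambda$ define $\Phi(y)\in\mathcal J$ by
$$
\Phi(y)(l,\mu,\nu)=\langle T^ly_\mu,y_\nu\rangle .
$$
Put $\xi_\mu=\iota f_\mu$ and $c(l,\mu,\nu)=(\omega-\omega_\iota)(x^lf_\mu,f_\nu)$. The array $c$ vanishes at non-critical triples. We have to solve $\Phi(y)=\Phi(\xi)+c$.

First we find an approximate solution. Put $\zeta^n_\mu=T^{-\kappa_\mu}v^n_\mu\in\mathcal H^b$. By (i), the function $t^{-\kappa_\mu}$ is defined and real on the spectral support of $v_\mu^n$. At a critical triple we have $\langle T^l\zeta^n_\mu,\zeta^n_\nu\rangle=\langle v^n_\mu,v^n_\nu\rangle$. At any other admissible triple,
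$$
|\langle T^l\zeta^n_\mu,\zeta^n_\nu\rangle|\le n^{\,l-\kappa_\mu-\kappa_\nu}\|v^n_\mu\|\,\|v^n_\nu\|\to0 .
$$
Thus $\Phi(\zeta^n)\to c$. Moreover, for each $\varphi\in\mathcal H^\infty$,
$$
|\langle T^l\varphi,\zeta^n_\nu\rangle|\le\big\||T|^{l-\kappa_\nu}E(\{|t|\ge n\})\varphi\big\|\,\|v_\nu^n\|\to0. \tag{3}
$$

Next we remove the error. The vectors $T^l\xi_\mu$ are linearly independent and $\mathcal H^b$ is dense. Hence there is a real-linear map $\eta:\mathcal J\to(\mathcal H^b)^\Lambda$ with $\langle T^l\xi_\mu,\eta_\nu(h)\rangle=\frac12h(l,\mu,\nu)$ for all admissible triples. It satisfies
$$
\Phi(\xi+\eta(h))=\Phi(\xi)+h+\Phi(\eta(h)),\qquad |\Phi(\eta(h))|\le C|h|^2 .
$$
Choose $(\theta_\mu)_{\mu\in\Lambda}$ free over $\iota(F)$, and set $y^n(h)=\xi+\eta(h)+n^{-1}\theta+\zeta^n$. Then
$$
\Phi(y^n(h))=\Phi(\xi)+c+h+\Phi(\eta(h))+\rho_n(h),
$$
where $\rho_n$ is affine in $h$. By (3) and $\Phi(\zeta^n)\to c$, it tends to zero pointwise. So $r_n=2\sup_{|h|\le1}|\rho_n(h)|\to0$.

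For large $n$, the map $h\mapsto-\Phi(\eta(h))-\rho_n(h)$ sends the ball $|h|\le r_n$ into itself. Brouwer's theorem gives a fixed point $h_n$, and then $\Phi(y^n(h_n))=\Phi(\xi)+c$.

Define $\iota^nf_\mu=y^n_\mu(h_n)$ for $\mu\in\Lambda$ and $\iota^nf_\mu=\iota f_\mu$ otherwise, and extend by $\iota^nx=T\iota^n$. Then $\omega_{\iota^n}\equiv_N\omega$. The limits (2) hold because $h_n\to0$, while $T^l\zeta^n_\mu\to0$ for $l<\kappa_\mu$ and $T^l\zeta^n_\mu=v^n_\mu$ for $l=\kappa_\mu$.

Finally, suppose that $\iota^n$ annihilates $\sum p_\mu(x)f_\mu$. Then $\sum_{\mu\in\Lambda}p_\mu(T)\theta_\mu\in\iota(F)+\mathcal H^b$, so $p_\mu=0$ for $\mu\in\Lambda$. The remaining $p_\mu$ vanish because $\iota$ is injective. ∎

## III. Systems of embeddings

**III.1.** Let $T_1,\dots,T_d$ be self-adjoint operators on $\mathcal H$ such that
$$
\mathcal D(T_1)+\dots+\mathcal D(T_d)\ne\mathcal H. \tag{4}
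$$
Put $R_j=(I+|T_j|)^{-1}$. The left side of (4) is the range of the row operator $(R_1,\dots,R_d)$. Hence (4) holds if and only if $R=\sum R_j^2$ has no bounded inverse, that is, if and only if
$$
\text{there are unit vectors }u_n\text{ with }R_ju_n\to0\text{ for all }j. \tag{5}
$$
In particular each $T_j$ is unbounded. In this section we also assume that no $T_j$ is bounded above. The objects of Section II belonging to $T_j$ and $x_j$ carry an index $j$.

Let $\mathcal U$ be the group of unitaries $U$ with $U-I$ of trace class. It is complete in the metric $\|U-V\|_1$. A *system* on $F$ is a family $(\iota_j,U_j)_{j=1}^d$, where $\iota_j$ is a $T_j$-embedding and $U_j\in\mathcal U$. It is *exact* if $U_j\iota_j$ does not depend on $j$. The forms $\omega_{\iota_j}$ of an exact system coincide, and their common value is invariant.

Given a filtration, we say that a system has *order $N$* if:

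(a) there is an invariant form $\omega$ with $\omega_{\iota_j}\equiv_N\omega$ for all $j$;

(b) $U_j\iota_j=U_1\iota_1$ on $F^{N/2}$ for all $j$.

For a subspace $\mathcal E\subseteq F$, a second system $(\iota'_j,U'_j)$ is *$(\mathcal E,\delta)$-close* to the first if
$$
\|U'_j-U_j\|_1\le\delta,\qquad\|\iota'_jf-\iota_jf\|\le\delta\|\iota_jf\|\qquad(f\in\mathcal E,\ 1\le j\le d).
$$

**Lemma 5.** *For every system of order $N-1$ and every $\delta>0$ there is an $(F^{<N/2},\delta)$-close system of order $N$.*

**Proof.** Let $\omega$ be the form in (a) and $\gamma$ the form of Lemma 1. We shall realize $\omega+M\gamma$ for a large integer $M$.

Fix $j$ and use the notation of II.2. The functions $g_\mu=t_j^{\kappa_\mu}\sigma(f_\mu)$, $\mu\in\Lambda$, are linearly independent, because the $\sigma(f_\mu)$ are distinct monomials not involving $t_j$. So their Gram matrix $G$ is positive definite. At a critical triple, Lemma 1 gives $G_{\mu\nu}=\gamma(x_j^lf_\mu,f_\nu)$.

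Let $B$ be the hermitian matrix with $B_{\mu\nu}=(\omega-\omega_{\iota_j})(x_j^lf_\mu,f_\nu)$ if $l=\kappa_\mu+\kappa_\nu\in\mathbb N_0$, and $B_{\mu\nu}=0$ otherwise. For large $M$ the matrix $G+B/M$ is positive definite. Applying $(G+B/M)^{1/2}G^{-1/2}$ to the column $(g_\mu)$ gives functions $g^M_\mu$ with Gram matrix $G+B/M$. They converge to $g_\mu$ as $M\to\infty$.

Let $K$ be the finite-dimensional span of the $g_\mu$ for all $j$. Since $R$ is injective and has no bounded inverse, its spectral subspace for $[0,n^{-4}]$ is infinite-dimensional. Choose an isometry $J_n$ of $K$ into this subspace. Then $\|R_jJ_n\|\le n^{-2}$ for every $j$. It follows that $J_n\to0$ weakly and $\|E_j([-n,n])J_n\|\to0$. Thus there are numbers $\lambda_n$ such that the projections $\Pi_{j,n}=E_j(\{n\le|t|\le\lambda_n\})$ satisfy $\|\Pi_{j,n}J_n-J_n\|\to0$.

Since $T_j$ is not bounded above, there are also isometries $J_{j,n}$ of $K$ into $E_j([n,\infty))\mathcal H\cap\mathcal H^b_j$. Put
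$$
v^n_\mu=M^{1/2}\Pi_{j,n}J_ng^M_\mu\quad(\kappa_\mu\in\mathbb Z),\qquad
v^n_\mu=M^{1/2}J_{j,n}g^M_\mu\quad(\kappa_\mu\notin\mathbb Z).
$$
In a critical triple, either both or neither of $\kappa_\mu,\kappa_\nu$ are integers, so $\langle v_\mu^n,v_\nu^n\rangle\to MG_{\mu\nu}+B_{\mu\nu}$. Lemma 4 therefore applies to $\iota_j$ and $\omega+M\gamma$.

A monomial $f$ of degree $N/2$ equals some $x_j^{\kappa_\mu}f_\mu$ modulo $F^{<N/2}$, and then $g_\mu=\sigma(f)$. This symbol does not depend on $j$. By (2), a sufficiently large choice of $n=n(M)\ge M$ gives $T_j$-embeddings $\iota_j^M$ with $\omega_{\iota^M_j}\equiv_N\omega+M\gamma$ such that, as $M\to\infty$,
$$
\iota^M_jf\to\iota_jf\quad(f\in F^{<N/2}),\qquad
\iota_j^M(M^{-1/2}f)-J_{n(M)}\sigma(f)\to0\quad(\deg f=N/2). \tag{6}
$$

It remains to adjust the unitaries. Consider the basis $(b)$ of $F^{N/2}$ consisting of the ordered monomials of degree $<N/2$ and of $M^{-1/2}$ times those of degree $N/2$, if there are any. By (6) and the weak convergence $J_n\to0$, the Gram matrix of the vectors $\iota_1^Mb$ converges to a positive definite block diagonal matrix.

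Further, $U_j\iota^M_jb-U_1\iota^M_1b\to0$. For basis vectors of the first kind this follows from (6) and (b), since $F^{<N/2}=F^{(N-1)/2}$. For the second kind it follows from (6), since the compactness of $U_j-I$ gives $\|(U_j-I)J_n\|\to0$. Consequently
$$
\|U_j\iota^M_jf-U_1\iota^M_1f\|\le\varepsilon_M\|\iota_1^Mf\|\quad(f\in F^{N/2}),\qquad\varepsilon_M\to0 .
$$
The map $U_j\iota^M_jf\mapsto U_1\iota^M_1f$, $f\in F^{N/2}$, is isometric, because both embeddings induce $\omega+M\gamma$ on $F^{N/2}$. The dimension of its domain does not depend on $M$. By Lemma 3 it extends to a unitary $W_j$ with $\|W_j-I\|_1\to0$. For large $M$ the system $(\iota^M_j,W_jU_j)$ is as required. ∎

**Lemma 6.** *For every system of order $N$ and every $\delta>0$ there is an $(F^{N/2},\delta)$-close exact system.*

**Proof.** Apply Lemma 5 repeatedly, with tolerances $\delta_i\le\frac12$ such that $\prod(1+\delta_i)\le1+\delta$. The unitaries converge in $\mathcal U$.

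From some step on, any given $f\in F$ is subject to the closeness estimate. Its images therefore converge, and the limit is nonzero for $f\ne0$ because $\prod(1-\delta_i)>0$. Since $T_j$ is closed, the limit maps intertwine $x_j$ and $T_j$, and so take values in $\mathcal H_j^\infty$. Exactness follows from (b), and closeness from the choice of the $\delta_i$. ∎

**III.2.** Lemma 6 does not make the ranges of the embeddings into cores. For this we adjoin new generators with nearly prescribed images. This is where unequal weights are needed.

**Proposition 7.** *Suppose an exact system on $F_m$, $m\ge0$, is given. Let $\mathcal E\subseteq F_m$ be finite-dimensional, $k\in\{1,\dots,d\}$, $\xi_0\in\mathcal H_k^\infty$, $n\in\mathbb N$ and $\delta>0$. Then there is an exact system $(\iota'_j,U'_j)$ on $F_{m+1}$ whose restriction to $F_m$ is $(\mathcal E,\delta)$-close to the given one, and such that*
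$$
\|T_k^l(\iota'_ke_{m+1}-\xi_0)\|\le\delta\qquad(0\le l\le n).
$$

**Proof.** Write $e=e_{m+1}$ and $F=F_m\oplus\mathcal Ae$. By Lemma 2 there is a vector $\xi$, free over $\iota_k(F_m)$ with respect to $T_k$, such that $\|T^l_k(\xi-\xi_0)\|\le\delta/2$ for $l\le n$.

Take the filtration with $w_k=1$, $L=2n+1$ and $\deg e=0$, and with $s_1,\dots,s_m$ so negative that $\mathcal E\subseteq F^n$. The only monomials in $\mathcal Ae$ of degree at most $2n$ are then $e,x_ke,\dots,x_k^{2n}e$.

We shall extend the $\iota_j$ to $F$ with $\iota_ke=\xi$, and change the $U_j$ arbitrarily little, so that a system of order $2n$ results. Since $F^n$ contains $\mathcal E$ and $e,\dots,x_k^ne$, Lemma 6 then finishes the proof.

Choose a hermitian functional $\phi$ on $\mathcal A$ with $\phi(x_k^l)=\langle T_k^l\xi,\xi\rangle$ for all $l$. Extend the form of the given system to an invariant hermitian form $\omega$ on $F$ by
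$$
\omega(ye,g)=\langle\xi,\iota_k(y^*g)\rangle,\qquad\omega(ye,ze)=\phi(z^*y)\qquad(y,z\in\mathcal A,\ g\in F_m).
$$
Put $\iota_k(x_k^le)=T_k^l\xi$ for all $l$.

Now let $j\ne k$ and $\mathcal E_j=\iota_j(F_m^{2n})$. The vectors $y_l=U_j^*U_kT_k^l\xi$, $0\le l\le2n$, are linearly independent modulo $\mathcal E_j$. Let $(a_l)$ be an orthonormal basis of $(\mathcal E_j+{\rm Lin}\{y_l\})\ominus\mathcal E_j$. Approximate the $a_l$ by a family in $\mathcal H^\infty_j$ which is free over $\iota_j(F_m)$, subtract the components in $\mathcal E_j$, and orthonormalize. The resulting family $(b_l)$ is still free, is orthogonal to $\mathcal E_j$, and is as close to $(a_l)$ as we wish.

By Lemma 3 there is $W_j\in\mathcal U$, arbitrarily close to $I$, which fixes $\mathcal E_j$ pointwise and maps $a_l$ to $b_l$. Put $\iota_j(x_k^le)=W_jy_l$ for $l\le2n$. These vectors are free over $\iota_j(F_m)$. After replacing $U_j$ by $U_jW_j^*$ we have
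$$
U_j\iota_j=U_k\iota_k\quad\text{on }F^{2n}. \tag{7}
$$

For each $j$, including $j=k$, it remains to define $\iota_jf_\mu$ for the other ordered monomials $f_\mu\in\mathcal Ae$ not containing $x_j$. By Lemma 2 we can choose these vectors successively so that the whole new family is free over $\iota_j(F_m)$ and
$$
\langle\iota_jf_\mu,\iota_jg\rangle=\omega(f_\mu,g)\qquad(g\in F_m^{2n}). \tag{8}
$$
For the monomials treated earlier, (8) follows from (7) and the definition of $\omega$. By freeness, each $\iota_j$ extends to a $T_j$-embedding of $F$.

Condition (b) is contained in (7). To check (a), take monomials $f,g$ with $\deg f+\deg g\le2n$ from the basis of II.2 belonging to $x_j$. If both lie in $F_m$, there is nothing to prove. If $f=x_j^lf_\mu\in\mathcal Ae$ and $g\in F_m$, then $x_j^lg\in F_m^{2n}$ because $\deg f_\mu\ge0$, and (8) applies. If both lie in $\mathcal Ae$, they are $x_k^le$ and $x_k^{l'}e$ with $l+l'\le2n$, and (7) gives
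$$
\omega_{\iota_j}(f,g)=\langle T_k^{l+l'}\xi,\xi\rangle=\omega(f,g).
$$
So the system has order $2n$. ∎

## IV. $*$-Representations with prescribed generators

**Theorem 8.** *Let $\mathcal A$ be given by (1), let $T_1,\dots,T_d$ be self-adjoint operators on $\mathcal H$ with $\mathcal D(T_1)+\dots+\mathcal D(T_d)\ne\mathcal H$, and let $\varepsilon>0$. Then there are unitaries $U_1=I,U_2,\dots,U_d$ with $\|U_j-I\|_1<\varepsilon$ and a faithful $*$-representation $\pi$ of $\mathcal A$ on a dense invariant domain $\mathcal D\subseteq\mathcal H$ such that*
$$
\overline{\pi(x_j^l)}=U_jT_j^lU_j^*\qquad(1\le j\le d,\ l\in\mathbb N).
$$

**Proof.** Replacing $(x_j,T_j)$ by $(-x_j,-T_j)$ where necessary, we may assume that no $T_j$ is bounded above. We may also assume $\varepsilon\le1$.

Choose a countable dense subset of each Fréchet space $\mathcal H_k^\infty$. Let $(k_m,\xi_m)_{m\ge1}$ be a sequence in which every pair $(k,\xi)$, with $\xi$ in the $k$-th subset, occurs infinitely often. Let $S_m$ be the finite set of words of length at most $m$ applied to $e_1,\dots,e_m$.

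Start with the exact system on $F_0=\{0\}$ with all $U_j=I$. Pass from $F_m$ to $F_{m+1}$ by Proposition 7, using $\mathcal E={\rm Lin}\,S_m$, the pair $(k_{m+1},\xi_{m+1})$ and $n=m+1$. Choose the tolerance $\delta_m\le2^{-m-3}\varepsilon$ so small that the images of the elements of $S_m$ move by at most $2^{-m}$.

As in Lemma 6, the maps converge pointwise on $F_\infty=\bigcup F_m$ to injective maps $\iota_j:F_\infty\to\mathcal H_j^\infty$ with $\iota_jx_j=T_j\iota_j$. The unitaries converge to $U_j$ with $\|U_j-I\|_1\le\varepsilon/4$, and $\iota=U_j\iota_j$ does not depend on $j$.

Put $\mathcal D=\iota(F_\infty)$ and $\pi(y)\iota f=\iota(yf)$. Then $\pi(x_j)$ is the restriction of $U_jT_jU_j^*$ to $\mathcal D$. Hence $\pi$ is a $*$-representation. It is faithful because $F_\infty$ is a free module.

By construction,
$$
\|T_{k_m}^l(\iota_{k_m}e_m-\xi_m)\|\le2^{2-m}\qquad(l\le m).
$$
Thus $\iota_j(F_\infty)$ is dense in the Fréchet space $\mathcal H_j^\infty$. It is therefore dense in $\mathcal H$ and a core for every $T_j^l$. Finally, conjugating everything by $U_1^*$ gives $U_1=I$ and $\|U_j-I\|_1\le\varepsilon/2$. ∎

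**Corollary 9.** *Let $T_1,\dots,T_d$ be arbitrary unbounded self-adjoint operators. There is a faithful $*$-representation $\pi$ of $\mathcal A$ such that all $\pi(x_j^l)$ are essentially self-adjoint and $\overline{\pi(x_j)}$ is unitarily equivalent to $T_j$ for every $j$.*

**Proof.** For each $j$ choose an orthonormal sequence $(u_{j,n})_n$ with $R_ju_{j,n}\to0$. After omitting every second term, it has an infinite-dimensional orthogonal complement. Identify the Hilbert spaces by unitaries taking $u_{j,n}$ to $u_{1,n}$. Then (5) holds, and Theorem 8 applies. ∎

## V. Canonical pairs and time operators

**V.1.** We can now answer the question of the introduction.

**Corollary 10.** *Let $A$ and $B$ be self-adjoint. A canonical pair $(P,Q)$ with $P$ unitarily equivalent to $A$ and $Q$ unitarily equivalent to $B$ exists if and only if both $A$ and $B$ are unbounded. In that case the invariant domain can be chosen to be a core for all powers of $P$ and of $Q$.*

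**Proof.** Sufficiency is Corollary 9 for the Weyl algebra.

Necessity is a classical argument. Suppose that $Q$ is bounded. Passing to the closure, we see that $Q$ preserves $\mathcal D(P)$ and that $PQ-QP=-{\rm i}$ there. Differentiating in $s$ gives $e^{{\rm i}sP}Qe^{-{\rm i}sP}=Q+s$ for all real $s$, which is impossible for bounded $Q$. The case of bounded $P$ is symmetric. ∎

**V.2.** The first three examples are applications. The second and the fourth also show that Theorem 8 cannot be improved in two natural directions.

**Example 1.** Every unbounded Hamiltonian $H$, for instance that of the hydrogen atom, has a self-adjoint time operator $T$ with $TH-HT={\rm i}$ on a common invariant core. The unitary equivalence class of $T$ may be that of any unbounded self-adjoint operator. Thus $T$ can have simple Lebesgue spectrum $\mathbb R$, or be positive with discrete spectrum.

If $H$ has compact resolvent, as for the harmonic oscillator, then (5) holds for $H$ together with any unbounded self-adjoint $T_0$ on the same space. So *every* such $T_0$ becomes a time operator for $H$ after conjugation by a unitary arbitrarily close to $I$ in trace norm. ∎

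**Example 2.** Condition (4) holds for $T_1=T_2=H$ whenever $H$ is unbounded. Hence $(H,UHU^*)$ is a canonical pair for suitable $U$ with $\|U-I\|_1$ arbitrarily small.

Here $U-I$ cannot have finite rank. Otherwise the infinite-dimensional core would contain a vector $\varphi\ne0$ with $\varphi,H\varphi,H^2\varphi\in\ker(U-I)$, and the commutator would vanish on $\varphi$. ∎

**Example 3.** The Schrödinger operators $P=-{\rm i}\,d/ds$ and $Q=s$ satisfy (5) with $u_n(s)=e^{{\rm i}ns}u(s-n)$, where $u$ is a fixed unit vector. Apply Theorem 8 to the polynomial algebra in two variables. It gives a unitary $U$, arbitrarily close to $I$ in trace norm, such that $P$ and $UQU^*$ *commute* on a common invariant core.

Likewise, by Corollary 9 the angular momentum relations can be satisfied on a common invariant core by three positive self-adjoint operators with arbitrary unbounded spectra. ∎

**Example 4.** Condition (4) cannot be replaced by the unboundedness of the $T_j$ in Theorem 8. Let $H$ be unbounded, $P=H\oplus0$ and $Q=U(0\oplus H)U^*$ with $\|U-I\|<1$. The ranges of $P$ and $Q$ meet only in zero.

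If $(P,Q)$ were a canonical pair, the identity $PQ^2=Q(QP-2{\rm i})$ would force $PQ^2=0$ on the core. This contradicts the simplicity of the Weyl algebra. ∎

**V.3.** The last result explains why pairs with discrete spectrum cannot arise from constructions based on analytic vectors.

**Proposition 11.** *Let $(P,Q)$ be a canonical pair with invariant core $\mathcal D$, and let $\varphi\in\mathcal D$ be analytic for $P$. Then $\varphi$ belongs to the absolutely continuous subspace of $P$.*

**Proof.** Let $E$ be the spectral measure of $P$, and put $\mu=\langle E(\cdot)\varphi,\varphi\rangle$ and $\nu=2\,{\rm Im}\langle E(\cdot)\varphi,Q\varphi\rangle$. From $QP^n-P^nQ={\rm i}nP^{n-1}$ we get
$$
\int nt^{n-1}d\mu=\int t^nd\nu\qquad(n\in\mathbb N_0).
$$
By analyticity and the Cauchy–Schwarz inequality, $\mu$ and $|\nu|$ have finite exponential moments. The Fourier transforms of the distributions $-\mu'$ and $\nu$ are therefore holomorphic in a strip, and they have the same Taylor series at zero. Hence $\mu'=-\nu$, so $\mu$ has a density of bounded variation. ∎

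In particular, if $H$ has pure point spectrum, the cores in Example 1 contain no nonzero analytic vector of $H$, and hence no eigenvector, although they are cores for every power of $H$.
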